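\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathtt{data}_{0}}
\DeclareMathOperator{\dist}{dist}

\title[Sharp range for multi-phase integrals]{The sharp range of gradient estimates\\ for multi-phase integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J60, 35J70, 49N60}
\keywords{Multi-phase integrals, regularity, Calder\'on--Zygmund estimates}

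\begin{document}

\begin{abstract}
We find necessary and sufficient conditions on the exponents of a multi-phase integral for the gradient regularity of its minima, and for Calder\'on--Zygmund estimates in a given Lebesgue space. All endpoints are included and no a priori boundedness is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}
This paper determines the exponents for which gradient estimates hold for the scalar local minimizers of
$$
\mathcal{H}(w,\Omega):=\int_{\Omega}H(x,Dw)\dx,\qquad H(x,z):=|z|^{p}+\sum_{\nu=1}^{\kappa}a_{\nu}(x)|z|^{p_{\nu}}.
$$
Here $\Omega\subset\R^{n}$ is a bounded open set, $n\ge2$, and throughout
\begin{equation}\label{ab}
0\le a_{\nu}\in C^{0,\alpha_{\nu}}(\Omega),\qquad 0<\alpha_{\nu}\le1,\qquad 1<p<p_{\nu}.
\end{equation}
Conditions involving $\nu$ are meant for all $\nu\in\{1,\dots,\kappa\}$. De Filippis \cite{DF} proved reverse H\"older inequalities and Calder\'on--Zygmund estimates under the bound
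\begin{equation}\label{old}
\frac{p_{\nu}}{p}\le1+\frac{\alpha_{\nu}}{n}.
\end{equation}
Our first result replaces \eqref{old} by the two weaker conditions
\begin{gather}
p_{\nu}\le p+\alpha_{\nu}\max\Big\{1,\frac{p-1}{n-1}\Big\},\tag{A}\label{A}\\
(n-1-p)\,p_{\nu}\le(n-1+\alpha_{\nu})\,p.\tag{B}\label{B}
\end{gather}
The second one is void when $p\ge n-1$. We write $\data:=(n,\kappa,p,p_{1},\dots,p_{\kappa},\alpha_{1},\dots,\alpha_{\kappa})$.

\begin{theorem}\label{t1}
Assume \eqref{A} and \eqref{B}, and let $v\in W^{1,p}_{\loc}(\Omega)$ be a local minimizer of $\mathcal{H}$. Then $v\in C^{1,\beta_{0}}_{\loc}(\Omega)$, and for every open set $\Omega_{0}\Subset\Omega$ there is $r_{*}>0$ such that
\begin{equation}\label{sup}
\sup_{B_{\rr/2}}H(\cdot,Dv)\le c\fint_{B_{\rr}}H(x,Dv)\dx
\end{equation}
for all balls $B_{\rr}\subset\Omega_{0}$ with $\rr\le r_{*}$. The numbers $c$ and $\beta_{0}>0$ depend only on $\data$.
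\end{theorem}

In \cite[Theorem 1]{DF} the left-hand side is an $L^{d}$-average of $Dv$ with $d<\infty$, and a factor $\rr^{-\mu}$ is lost outside the degenerate phase. Estimate \eqref{sup} has no such loss and does not distinguish between phases. Under \eqref{old} it implies that theorem, see Remark \ref{r1}. The radius $r_{*}$ depends on the minimizer, and outside \eqref{old} we do not quantify it. In general it cannot be bounded below in terms of the energy, see Remark \ref{r2}.

Next we consider the nonhomogeneous functional
\begin{equation}\label{G}
\mathcal{G}(w,\Omega):=\int_{\Omega}\big[H(x,Dw)-\langle G(x,F),Dw\rangle\big]\dx,\qquad |G(x,z)|\le\Lambda\frac{H(x,z)}{|z|},
\end{equation}
with $G$ a Carath\'eodory vector field. For estimates in $L^{\gamma}$ a third condition appears:
\begin{equation}\tag{C}\label{C}
\frac{p_{\nu}}{p}\le1+\frac{\gamma\alpha_{\nu}}{n}.
\end{equation}

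\begin{theorem}\label{t2}
Let $\gamma>1$ and assume \eqref{A}, \eqref{B} and \eqref{C}. If $H(\cdot,F)\in L^{\gamma}_{\loc}(\Omega)$ and $u\in W^{1,p}_{\loc}(\Omega)$ is a local minimizer of $\mathcal{G}$, then $H(\cdot,Du)\in L^{\gamma}_{\loc}(\Omega)$. Moreover, for every open set $\Omega_{0}\Subset\Omega$ there is $r_{*}>0$ such that
\begin{equation}\label{cz}
\Big(\fint_{B_{\rr/2}}H(x,Du)^{\gamma}\dx\Big)^{1/\gamma}\le c\fint_{B_{\rr}}H(x,Du)\dx+c\Big(\fint_{B_{\rr}}H(x,F)^{\gamma}\dx\Big)^{1/\gamma}
\end{equation}
for all balls $B_{\rr}\subset\Omega_{0}$ with $\rr\le r_{*}$, where $c\equiv c(\data,\Lambda,\gamma)$.
\end{theorem}

Both theorems fail for every other choice of the exponents.

\begin{theorem}\label{t3}
Let $\gamma>1$ and $\Omega=(-1,1)^{n}$.
\begin{itemize}
\item[(i)] If \eqref{A} or \eqref{B} fails for some $\nu$, there are coefficients as in \eqref{ab} and a local minimizer $v$ of $\mathcal{H}$ with $v\notin W^{1,p\gamma}_{\loc}(\Omega)$. If \eqref{B} fails, one can also have $v\notin L^{\infty}_{\loc}(\Omega)$.
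\item[(ii)] If \eqref{C} fails for some $\nu$, there are coefficients as in \eqref{ab}, a field $F$ with $H(\cdot,F)\in L^{\gamma}(\Omega)$ and a local minimizer $u$ of $\mathcal{G}$, with $G=\partial_{z}H$, such that $H(\cdot,Du)\notin L^{\gamma}_{\loc}(\Omega)$.
\end{itemize}
\end{theorem}

For example, take $H=|z|^{2}+a(x)|z|^{3}$. Minima are regular for every Lipschitz $a\ge0$ if and only if $n\le9$. The Calder\'on--Zygmund implication in $L^{\gamma}$ holds for every such $a$ if and only if $n\le9$ and $\gamma\ge n/2$. Condition \eqref{old} covers only $n=2$.

We now compare these statements with earlier work, writing $(q,\alpha)$ for $(p_{1},\alpha_{1})$ in the double phase case $\kappa=1$. This model goes back to Zhikov \cite{Zh}. Under \eqref{old}, gradient regularity was proved in \cite{CM1,BCM} for two phases and in \cite{DFO} for several; see \cite{HO1,BB} for more general energies. The corresponding Calder\'on--Zygmund theory is in \cite{CM3,DFM,BBO,DF}. Larger gaps are allowed for minima which are assumed to be bounded, H\"older continuous or highly integrable \cite{CM2,BCM,Ok,HO2,BB}. In particular, $q\le p+\alpha$ suffices for bounded minima.

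Without such assumptions, the best results known to us are the following. For $p<n$ one can combine the theory of bounded minima with the boundedness theorem of Hirsch and Sch\"affner \cite{HS}. The latter needs $1/p-1/q\le1/(n-1)$, which is \eqref{B} with $\alpha$ replaced by $0$, and gives $n\le7$ in the example above. For $p>n$, H\"ast\"o and Ok \cite{HO3} recently proved the regularity of double phase minima when the inequality in \eqref{A} is strict, and the absence of the Lavrentiev phenomenon up to equality. The Calder\'on--Zygmund estimates beyond \eqref{old} in \cite[Theorem 1.2]{CM3} and \cite{OP} require $q\le p+\alpha$, a bounded minimizer and a Morrey condition on $F$.

The necessity of \eqref{A} is not new. It is due to Balci, Diening and Surnachev \cite{BDS1,BDS2}, after \cite{Zh,ELM,FMM}, and we include a verification only for completeness. What is new, already for two phases, is the threshold \eqref{B}, the threshold \eqref{C}, and regularity at the endpoint of \eqref{A} for $p>n$. Since there is no Lavrentiev gap when $q\le p+\alpha$ \cite{BGS}, Theorem \ref{t3} also shows that the absence of the gap does not make double phase minima bounded.

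The proofs do not start from a Gehring lemma or from an a priori bound on $u$. We show instead that around each point there is \emph{one} small scale at which the coefficients are almost constant, relative to the size of $Du$. If this failed, a finite quantity would lose a fixed amount at each of infinitely many scales. This quantity is either the distance between two De Giorgi levels or a flux through the level sets of $u$. A comparison argument then carries the information to all smaller scales. Condition \eqref{B} enters only through a weighted Sobolev inequality on spheres. The idea of combining such inequalities with radial cut-off functions adapted to the solution is taken from \cite{BS,HS}.

\subsubsection*{Organization of the paper}
Section \ref{s2} contains notation and auxiliary lemmas. The good scale is found in Section \ref{s3} and propagated in Section \ref{s4}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and Theorem \ref{t3} in Section \ref{s6}.

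\section{Preliminaries}\label{s2}
\subsection{Notation}
We set $p_{0}:=p$, $a_{0}:\equiv1$, $\bar p:=\max_{\nu}p_{\nu}$ and $m:=n-1$. The $C^{0,\alpha_{\nu}}$-seminorm of $a_{\nu}$ is $[a_{\nu}]$, and likewise for other coefficients with index $\nu$. We write $\partial H$ for $\partial_{z}H$, use $H(x,\cdot)$ also with scalar arguments, and put $(g)_{B}:=\fint_{B}g\dx$. The letter $c$ stands for constants that may change from line to line.

A \emph{test function} is a compactly supported $\varphi\in W^{1,1}$ with $H(\cdot,D\varphi)\in L^{1}$. A local minimizer of $\mathcal{G}$ is a function $u\in W^{1,p}_{\loc}(\Omega)$ with $H(\cdot,Du)\in L^{1}_{\loc}(\Omega)$ such that $\mathcal{G}(u,\operatorname{supp}\varphi)\le\mathcal{G}(u+\varphi,\operatorname{supp}\varphi)$ for all test functions $\varphi$. The case $F=0$ gives $\mathcal{H}$. By convexity, minimality is equivalent to
\begin{equation}\label{el}
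\int_{\Omega}\langle\partial H(x,Du)-G(x,F),D\varphi\rangle\dx=0\qquad\text{for all test functions }\varphi.
\end{equation}
No density of smooth functions is involved here. Given $u$ and $B_{r}(x)\Subset\Omega$, we define $\lambda(x,r)\ge0$ and $\Xi(x,r)$ by
\begin{equation}\label{xi}
H\big(x,\lambda(x,r)\big)=\fint_{B_{r}(x)}H(y,Du)\dy,\qquad
\Xi(x,r):=\sum_{\nu=1}^{\kappa}[a_{\nu}]\,r^{\alpha_{\nu}}\lambda(x,r)^{p_{\nu}-p}.
\end{equation}

\subsection{Tools for nonlinear problems}
Let $h(z)=\sum_{\nu=0}^{\kappa}b_{\nu}|z|^{p_{\nu}}$ with constants $b_{\nu}\ge0$, not all zero. For $s,t\ge0$ and $\eps\in(0,1)$ we have the Young inequalities
\begin{equation}\label{young}
\frac{h(s)}{s}\,t\le\min\big\{\eps h(s)+c_{\eps}h(t),\ \eps h(t)+c_{\eps}h(s)\big\},
\end{equation}
and for $z_{1},z_{2}\in\R^{n}$
\begin{equation}\label{mono}
h(z_{1}-z_{2})\le c\eps\big(h(z_{1})+h(z_{2})\big)+\frac{c}{\eps}\langle\partial h(z_{1})-\partial h(z_{2}),z_{1}-z_{2}\rangle.
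\end{equation}
Both are standard for a single power and follow by summation, so the constants do not depend on the $b_{\nu}$. The next result is due to Lieberman \cite{Li}; see also \cite[Section 4]{HO1}.

\begin{lemma}\label{lieb}
There are $c$ and $\beta\in(0,1)$, depending only on $n,p,\bar p$, such that every minimizer $w$ of $\int_{B_{r}}h(Dw)\dx$ with respect to its own boundary values satisfies, for $0<s\le r$,
$$
\sup_{B_{r/2}}|Dw|\le c\fint_{B_{r}}|Dw|\dx,\qquad
\fint_{B_{s}}|Dw-(Dw)_{B_{s}}|\dx\le c\Big(\frac sr\Big)^{\beta}\fint_{B_{r}}|Dw|\dx.
$$
\end{lemma}

We also need two classical properties of De Giorgi classes \cite[Chapter 7]{Giu} and an iteration lemma \cite[Lemma 6.1]{Giu}.

\begin{lemma}\label{dg}
Let $0\le w\in W^{1,p}(B_{3/4})$ satisfy
$$
\int_{B_{\tau_{1}}(y_{0})}|D(w-k)_{+}|^{p}\dy\le\frac{L_{0}}{(\tau_{2}-\tau_{1})^{p}}\int_{B_{\tau_{2}}(y_{0})}(w-k)_{+}^{p}\dy
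$$
whenever $k\ge0$ and $B_{\tau_{1}}(y_{0})\Subset B_{\tau_{2}}(y_{0})\subset B_{3/4}$. There are $c_{0}$ and $\sigma\in(0,1/4)$, depending only on $n,p,L_{0}$, such that $\sup_{B_{1/2}}(w-k)_{+}\le c_{0}\|(w-k)_{+}\|_{L^{p}(B_{3/4})}$ for $k\ge0$, and such that $\sup_{B_{1/8}}w\le(1-4\sigma)\sup_{B_{1/2}}w$ if $w$ vanishes on at least half of $B_{1/4}$.
\end{lemma}

\begin{lemma}\label{iter}
Let $Z\colon[\rr/2,\rr]\to[0,\infty)$ be bounded, $M_{1},M_{2}\ge0$ and $e>0$. Suppose that $Z(\tau_{1})\le\frac12Z(\tau_{2})+M_{1}(\tau_{2}-\tau_{1})^{-e}+M_{2}$ whenever $\rr/2\le\tau_{1}<\tau_{2}\le\rr$. Then $Z(\rr/2)\le c(e)(M_{1}\rr^{-e}+M_{2})$.
\end{lemma}

\subsection{A weighted cut-off lemma}
We call $K(y,z)=\sum_{\nu=1}^{\kappa}d_{\nu}(y)|z|^{p_{\nu}}$ \emph{$\omega$-small} if $0\le d_{\nu}\le\omega$ and $[d_{\nu}]\le\omega$ on $B_{1}$ for all $\nu$.

\begin{lemma}\label{cut}
Assume \eqref{B}. Given $M,\eps>0$ and $0<\tau_{1}<\tau_{2}\le1$, there is $\omega\equiv\omega(\data,M,\eps,\tau_{1},\tau_{2})>0$ with the following property. Let $K$ be $\omega$-small, let $A:=B_{\tau_{2}}(y_{0})\setminus\bar B_{\tau_{1}}(y_{0})\subset B_{1}$, and let $g\in W^{1,p}(A)$ satisfy
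$$
\int_{A}\big[|g|^{p}+|Dg|^{p}+K(y,Dg)\big]\dy\le M.
$$
Then there is a Lipschitz function $\eta$ such that
$$
\mathbf{1}_{B_{\tau_{1}}(y_{0})}\le\eta\le\mathbf{1}_{B_{\tau_{2}}(y_{0})},\qquad|D\eta|\le\frac{2}{\tau_{2}-\tau_{1}},\qquad\int_{A}K(y,gD\eta)\dy\le\eps.
$$
\end{lemma}

\begin{proof}
Let $\sqrt\omega\le\tau_{1}/2$. Fix $\nu$ and write $(d,q,\alpha)$ for $(d_{\nu},p_{\nu},\alpha_{\nu})$. We claim that on almost every sphere $S=\partial B_{t}(y_{0})$, $\tau_{1}<t<\tau_{2}$,
\begin{equation}\label{sph}
\int_{S}d|g|^{q}\le c(\data,\tau_{1})\sqrt\omega\,\Big(\int_{S}d|Dg|^{q}+\|g\|_{W^{1,p}(S)}^{q}\Big).
\end{equation}
Put $s:=\max\{1,mq/(m+\alpha)\}\le q$. Condition \eqref{B} gives $1/s\ge1/p-1/m$, so $W^{1,p}(S)$ embeds into $L^{s}(S)$.

For $y\in S$ with $d(y)>0$ define $r_{y}$ by $d(y)=\sqrt\omega\,r_{y}^{\alpha}$. Then $r_{y}^{q}\le r_{y}\le r_{y}^{\alpha}\le\sqrt\omega$. On the cap $\Delta:=S\cap B_{r_{y}}(y)$ we have $|d-d(y)|\le\omega r_{y}^{\alpha}\le d(y)/2$. Hence the Poincar\'e inequality on $\Delta$ yields
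\begin{align*}
\int_{\Delta}d|g|^{q}&\le c\,r_{y}^{q}\int_{\Delta}d|Dg|^{q}+c\,d(y)\,r_{y}^{m}\Big(\fint_{\Delta}|g|^{s}\Big)^{q/s}\\
&\le c\sqrt\omega\int_{\Delta}d|Dg|^{q}+c\sqrt\omega\,r_{y}^{m+\alpha-mq/s}\Big(\int_{\Delta}|g|^{s}\Big)^{q/s}.
\end{align*}
The exponent of $r_{y}$ is nonnegative. By Besicovitch's theorem, countably many of these caps cover $S\cap\{d>0\}$ with overlap at most $c(n)$. Since $q/s\ge1$, summation gives \eqref{sph}.

Let $\Sigma$ be the set of $t\in(\tau_{1},\tau_{2})$ for which the integral of $|g|^{p}+|Dg|^{p}+K(\cdot,Dg)$ over $\partial B_{t}(y_{0})$ is at most $2M/(\tau_{2}-\tau_{1})$. Then $|\Sigma|\ge(\tau_{2}-\tau_{1})/2$. Take $\eta(y):=|\Sigma\cap(|y-y_{0}|,\infty)|/|\Sigma|$. By \eqref{sph}, $\int_{A}K(y,gD\eta)\dy\le c(\data,M,\tau_{1},\tau_{2})\sqrt\omega$.
\end{proof}

\section{Existence of a good scale}\label{s3}
In this section the assumptions of Theorem \ref{t2} are in force. We put
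$$
\theta:=\max\Big\{\min\Big\{1,\frac{n-1}{p-1}\Big\},\frac{n}{p\gamma}\Big\},\qquad f:=H(\cdot,F).
$$
By \eqref{A}, \eqref{C} and H\"older's inequality,
\begin{equation}\label{theta}
\theta(p_{\nu}-p)\le\alpha_{\nu},\qquad\theta\ge\min\Big\{1,\frac{n-1}{p-1}\Big\},\qquad\lim_{r\to0}r^{\theta p}(f)_{B_{r}(x)}=0,
\end{equation}
and the limit is locally uniform in $x$. Our aim is the following statement.

\begin{proposition}\label{good}
For every $x_{0}\in\Omega$ we have $\liminf_{r\to0}r^{\theta}\lambda(x_{0},r)=0$.
\end{proposition}

Its proof uses only a rough form of the equation.

\begin{definition}
Let $H(\cdot,Du)$ and $f\ge0$ be locally integrable, and let $L\ge1$. We call $u$ an \emph{$L$-solution for $(H,f)$} if there is a vector field $X$ such that $\langle X,D\varphi\rangle$ is integrable with zero integral for all test functions $\varphi$, and almost everywhere
\begin{equation}\label{str}
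\langle X,Du+\xi\rangle\ge L^{-1}H(x,Du)-L\big(H(x,\xi)+f\big)\qquad\text{for all }\xi\in\R^{n}.
\end{equation}
\end{definition}

By \eqref{el} and \eqref{young}, a local minimizer of $\mathcal{G}$ is an $L$-solution with $X=\partial H(\cdot,Du)-G(\cdot,F)$ and $L\equiv L(\data,\Lambda)$. If $u$ is an $L$-solution, so are $\pm u+k$ for $k\in\R$. Let $w=(u-k)_{+}$ and let $0\le\eta\le1$ be Lipschitz with compact support. Testing with $\eta^{\bar p}w$ and taking $\xi=\bar p\,wD\eta/\eta$ in \eqref{str}, we get
\begin{equation}\label{cacc}
\int\eta^{\bar p}H(x,Dw)\dx\le c\int H(x,wD\eta)\dx+c\int\eta^{\bar p}f\dx,\qquad c\equiv c(\bar p,L).
\end{equation}
The test function is admissible whenever the right-hand side is finite. For balls centered at the origin we abbreviate
$$
\mathcal{N}(w,r):=\fint_{B_{r}}\big[H(x,Dw)+|w/r|^{p}\big]\dx.
$$

\begin{lemma}\label{step}
Assume \eqref{B}. There are $\sigma,\eps_{0},\omega_{0}\in(0,1)$, depending only on $\data$ and $L$, with the following property. Let $H=|z|^{p}+K$, where $K$ is $\omega_{0}$-small, let $(f)_{B_{1}}\le\omega_{0}$, and let $u$ be an $L$-solution for $(H,f)$ in $B_{1}$ with $\mathcal{N}((u-k)_{+},1)\le\eps_{0}$. Then
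\begin{itemize}
\item[(a)] $\mathcal{N}((u-k-\sigma)_{+},1/16)\le\eps_{0}$;
\item[(b)] $\mathcal{N}((u-k+2\sigma)_{+},1/16)\le\eps_{0}$, provided $u\le k-1$ on at least half of $B_{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $k=1$. Let $L_{0}:=2^{p}c$, with $c$ from \eqref{cacc}. Let $c_{0},\sigma$ be given by Lemma \ref{dg}, and fix $\eps_{0}$ with $c_{0}(|B_{1}|\eps_{0})^{1/p}\le\sigma$. Suppose that one of the two assertions fails along a sequence $(u_{j},H_{j},f_{j})$ satisfying its assumptions with $\omega_{0}=1/j$.

Put $w_{j}:=(u_{j})_{+}$ and $g_{j}:=(u_{j}-1)_{+}+1\ge w_{j}$. For large $j$, Lemma \ref{cut} applies to $g_{j}$ with $\tau_{1}=3/4$, $\tau_{2}=7/8$ and $\eps=1$. With the resulting cut-off functions, \eqref{cacc} shows that $\int_{B_{3/4}}[H_{j}(y,Dw_{j})+w_{j}^{p}]\dy$ is bounded. Along a subsequence, $w_{j}\to w$ weakly in $W^{1,p}(B_{3/4})$ and strongly in $L^{p}(B_{3/4})$.

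Now let $l\ge0$ and $B_{\tau_{1}}(y_{0})\Subset B_{\tau_{2}}(y_{0})\subset B_{3/4}$. We apply Lemma \ref{cut} to $(w_{j}-l)_{+}$ with arbitrarily small $\eps$. Then \eqref{cacc} gives
\begin{equation}\label{lim}
\limsup_{j\to\infty}\int_{B_{\tau_{1}}(y_{0})}H_{j}(y,D(w_{j}-l)_{+})\dy\le\frac{L_{0}}{(\tau_{2}-\tau_{1})^{p}}\int_{B_{\tau_{2}}(y_{0})}(w-l)_{+}^{p}\dy.
\end{equation}
By lower semicontinuity Lemma \ref{dg} applies to $w$, so $w\le1+\sigma$ in $B_{1/2}$. In case (b), $w$ vanishes on at least half of $B_{1/4}$, and thus $w\le(1-4\sigma)(1+\sigma)\le1-2\sigma$ in $B_{1/8}$. Take $l=1+\sigma$ in case (a) and $l=1-2\sigma$ in case (b). Then \eqref{lim} on $B_{1/16}\Subset B_{1/8}$ shows that $\mathcal{N}((u_{j}-l)_{+},1/16)\to0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{good}}
Let $x_{0}=0$. All radii below are at most $1$ and so small that the balls are compactly contained in $\Omega$.

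\subsubsection*{Step 1: reduction to vanishing coefficients}
Let $p_{*}$ be the largest $p_{\nu}$, $0\le\nu\le\kappa$, with $a_{\nu}(0)>0$, and set $H_{*}:=|z|^{p_{*}}+\sum_{p_{\nu}>p_{*}}a_{\nu}(x)|z|^{p_{\nu}}$. The sum may be empty. Near the origin $H_{*}\le cH$ and $H\le c(H_{*}+1)$. Hence $u$ is there an $L$-solution for $(H_{*},f+1)$, with a larger $L$. Conditions \eqref{B} and \eqref{theta} persist when $(p,f)$ is replaced by $(p_{*},f+1)$. Moreover,
$$
\lambda(0,r)^{p_{*}}\le c\fint_{B_{r}}\big[H_{*}(x,Du)+1\big]\dx.
$$
It is therefore enough to consider an $L$-solution for $(H,f)$ under \eqref{B} and \eqref{theta}, with $a_{\nu}(0)=0$ for all $\nu\ge1$, and to prove that for all small $\delta>0$
\begin{equation}\label{goal}
\liminf_{r\to0}r^{\theta p}\fint_{B_{r}}H(x,Du)\dx\le c\,\delta^{p},
\end{equation}
with $c$ independent of $\delta$. Note that by \eqref{theta}
\begin{equation}\label{small}
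[a_{\nu}]\,r^{\alpha_{\nu}}(\delta r^{-\theta})^{p_{\nu}-p}\le[a_{\nu}]\,\delta^{p_{\nu}-p}\qquad\text{for }r\le1.
\end{equation}

\subsubsection*{Step 2: the case $\theta\ge1$}
Put $r_{i}:=16^{-i}r_{0}$, $\lambda_{i}:=\delta r_{i}^{-\theta}$ and $\ell_{i}:=\lambda_{i}r_{i}\ge\delta$. The function $u(r_{i}y)/\ell_{i}$ is an $L$-solution in $B_{1}$ for the pair
$$
\lambda_{i}^{-p}H(r_{i}y,\lambda_{i}z)=:|z|^{p}+K_{i}(y,z),\qquad f_{i}(y):=\lambda_{i}^{-p}f(r_{i}y).
$$
By \eqref{small} and $a_{\nu}(0)=0$, all the $K_{i}$ are $\omega$-small with a number $\omega$ that tends to zero with $\delta$. We take $\delta$ so small that $\omega\le\omega_{0}$. By \eqref{theta}, $(f_{i})_{B_{1}}\le\omega_{0}$ for all $i$ once $r_{0}$ is small.

We construct levels $k_{i}^{\pm}$ such that
\begin{equation}\label{lev}
\mathcal{N}\big((u-k_{i}^{+})_{+},r_{i}\big)\le\eps_{0}\lambda_{i}^{p},\qquad\mathcal{N}\big((k_{i}^{-}-u)_{+},r_{i}\big)\le\eps_{0}\lambda_{i}^{p}.
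\end{equation}
For $i=0$ they exist by dominated convergence. Suppose that \eqref{lev} holds and $k_{i}^{+}-k_{i}^{-}>2\ell_{i}$. Then one of the sets $\{u\le k_{i}^{+}-\ell_{i}\}$, $\{u\ge k_{i}^{-}+\ell_{i}\}$ fills at least half of $B_{r_{i}/4}$. In the first case we apply, after rescaling, Lemma \ref{step}(b) to $u$ and Lemma \ref{step}(a) to $-u$. As $\lambda_{i+1}\ge\lambda_{i}$, we obtain \eqref{lev} for $i+1$ with
$$
k_{i+1}^{+}:=k_{i}^{+}-2\sigma\ell_{i},\qquad k_{i+1}^{-}:=k_{i}^{-}-\sigma\ell_{i}.
$$
The second case is symmetric. In both, $k_{i}^{+}-k_{i}^{-}$ decreases by $\sigma\ell_{i}\ge\sigma\delta$. So we reach an index $i$ with $k_{i}^{+}-k_{i}^{-}\le2\ell_{i}$, and then
$$
|u-k_{i}^{+}|\le g:=(u-k_{i}^{+})_{+}+(k_{i}^{-}-u)_{+}+2\ell_{i},\qquad\mathcal{N}(g,r_{i})\le c\lambda_{i}^{p}.
$$
If $\delta$ is small, Lemma \ref{cut} applies to $g(r_{i}y)/\ell_{i}$ with $\tau_{1}=1/2$, $\tau_{2}=3/4$ and $\eps=1$. We use the resulting cut-off function in \eqref{cacc} for the positive and the negative part of $u-k_{i}^{+}$. This gives $\fint_{B_{r_{i}/2}}H(x,Du)\dx\le c\lambda_{i}^{p}$. Since $r_{0}$ can be arbitrarily small, \eqref{goal} follows.

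\subsubsection*{Step 3: the case $\theta<1$, an alternative}
Now \eqref{theta} gives $\theta(p-1)\ge n-1$ and $p>n$. So $u$ is continuous, and we may assume $u(0)=0$. Put $\psi(r):=\delta r^{1-\theta}$. By \eqref{small}, for small $\delta$,
\begin{equation}\label{pph}
H(x,t)\le2t^{p}\qquad\text{if }|x|\le r\le1\text{ and }0\le t\le4\psi(r)/r.
\end{equation}
Let $k:=\max_{\partial B_{r}}u$ and test with $(u-k)_{+}\mathbf{1}_{B_{r}}$. By \eqref{str} with $\xi=0$, Morrey's inequality and \eqref{theta}, we get $\sup_{B_{r}}(u-k)_{+}\le cr(f)_{B_{r}}^{1/p}=o(\psi(r))$. The same applies to $-u$, so
\begin{equation}\label{mp}
\min_{\partial B_{r}}u-o(\psi(r))\le u\le\max_{\partial B_{r}}u+o(\psi(r))\qquad\text{in }B_{r},\text{ as }r\to0.
\end{equation}
Suppose that $|u|\le\psi(r)$ on $\partial B_{r}$ along a sequence $r\to0$. Then eventually $|u|\le2\psi(r)$ in $B_{r}$, and \eqref{goal} follows from \eqref{pph} and \eqref{cacc} with a standard cut-off function.

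Otherwise $\max_{\partial B_{r}}|u|>\psi(r)$ for all small $r$. Let $\tau\in(0,1/2)$. Since $u(0)=0$ and spheres are connected, \eqref{mp} provides $r_{0}$ such that
\begin{equation}\label{alt}
\min_{\partial B_{r}}|u|\le\tau\psi(r)\quad\text{and}\quad\max_{\partial B_{r}}|u|>\psi(r)\qquad\text{for all }r\le r_{0}.
\end{equation}
It remains to show that this is impossible when $\tau$ is small.

\subsubsection*{Step 4: the case $\theta<1$, a logarithmic estimate}
We use a variant of Moser's logarithmic test function which acts on all scales at once. For $0<\eps<r_{0}$ define
$$
\Psi(x):=\psi(\max\{|x|,\eps\}),\qquad g:=\frac{u}{\Psi},\qquad S(t):=\int_{0}^{t}\frac{\mathbf{1}_{(-1,1)}(s)}{(\tau+|s|)^{p}}\dd s.
$$
Test with $\varphi=\eta S(g)$, where $\eta$ is a fixed cut-off function equal to one on $B_{r_{0}}$. Outside $B_{r_{0}}$ the function $\varphi$ does not depend on $\eps$. In $B_{r_{0}}$,
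$$
D\varphi=\Psi^{-1}S'(g)(Du+\xi),\qquad\xi:=-gD\Psi.
$$
Here $\xi=0$ in $B_{\eps}$ and $|\xi|\le|g|\Psi/|x|$ elsewhere. Since $S'(g)=0$ unless $|g|<1$, \eqref{pph} gives $S'(g)H(x,\xi)\le2(\Psi/|x|)^{p}$. Moreover, $\ell:=\log(\tau+\min\{|g|,1\})$ satisfies $\Psi^{p}|D\ell|^{p}=S'(g)|Du+\xi|^{p}$ almost everywhere. Therefore \eqref{str} yields
\begin{equation}\label{log}
\int_{B_{r_{0}}\setminus B_{\eps}}\Psi^{p-1}|D\ell|^{p}\dx\le cJ(\eps)+\frac{c}{\tau^{p}}\int_{B_{r_{0}}}\frac{f}{\Psi}\dx+C,
\end{equation}
where $c\equiv c(n,p,L)$, the number $C$ does not depend on $\eps$, and
$$
J(\eps):=\int_{\eps}^{r_{0}}\psi(r)^{p-1}r^{n-1-p}\dd r=\delta^{p-1}\int_{\eps}^{r_{0}}r^{n-2-\theta(p-1)}\dd r.
$$
As $\theta(p-1)\ge n-1$, we have $J(\eps)\to\infty$ for $\eps\to0$.

By \eqref{alt}, $\ell$ oscillates by at least $\log(1/(2\tau))$ on each sphere $\partial B_{r}$, $\eps<r<r_{0}$. Morrey's inequality on these spheres bounds the left-hand side of \eqref{log} from below by $c^{-1}\log^{p}(1/(2\tau))J(\eps)$. Next, $\int_{B_{r}}f\dx=o(\psi(r)^{p}r^{n-p})$ by \eqref{theta}, and $\psi'(r)\le\psi(r)/r$. Hence
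$$
\int_{B_{r_{0}}}\frac{f}{\Psi}\dx=\frac{1}{\psi(r_{0})}\int_{B_{r_{0}}}f\dx+\int_{\eps}^{r_{0}}\frac{\psi'(r)}{\psi(r)^{2}}\int_{B_{r}}f\dx\dd r=o(J(\eps)).
$$
Dividing \eqref{log} by $J(\eps)$ and letting $\eps\to0$, we find $\log^{p}(1/(2\tau))\le c(n,p,L)$. This is false for small $\tau$. \qed

\section{Comparison estimates and uniform decay}\label{s4}
Given $B_{r}(x)\Subset\Omega$ and $\lambda>0$, we shall rescale to $B_{1}$ by replacing $u$, $F$, $H$, $G$ with
\begin{equation}\label{scale}
\frac{u(x+ry)}{\lambda r},\qquad\frac{F(x+ry)}{\lambda},\qquad\frac{H(x+ry,\lambda z)}{H(x,\lambda)},\qquad\frac{\lambda G(x+ry,\lambda z)}{H(x,\lambda)}.
\end{equation}
This preserves \eqref{el} and the bound in \eqref{G}. The new integrand is $\sum_{\nu=0}^{\kappa}b_{\nu}(y)|z|^{p_{\nu}}$ with $b_{\nu}\ge0$ and $b_{0}$ constant. Since $H(x,\lambda)\ge\lambda^{p}$,
\begin{equation}\label{bb}
\sum_{\nu=0}^{\kappa}b_{\nu}(0)=1,\qquad\sum_{\nu=1}^{\kappa}[b_{\nu}]\le\sum_{\nu=1}^{\kappa}[a_{\nu}]\,r^{\alpha_{\nu}}\lambda^{p_{\nu}-p}.
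\end{equation}
The next lemma plays the role of the harmonic approximation in \cite{BCM,HO2}. It requires no higher integrability.

\begin{lemma}\label{comp}
Assume \eqref{B}. There is $c_{1}\equiv c_{1}(\data)\ge1$, and for every $\eps>0$ there is $\omega_{\eps}\equiv\omega_{\eps}(\data,\Lambda,\eps)\in(0,1/2]$, with the following property. Let $u$ be a local minimizer of $\mathcal{G}$, let $B=B_{r}(x)\Subset\Omega$, $\lambda>0$ and $E:=H(x,\lambda)$. If
$$
(H(\cdot,Du))_{B}\le E,\qquad(H(\cdot,F))_{B}\le\omega_{\eps}E,\qquad\sum_{\nu=1}^{\kappa}[a_{\nu}]\,r^{\alpha_{\nu}}\lambda^{p_{\nu}-p}\le\omega_{\eps},
$$
then $\fint_{B/2}\big(H(y,Du)-c_{1}E\big)_{+}\dy\le\eps E$.
\end{lemma}

\begin{proof}
After \eqref{scale} we have $B=B_{1}$ and $E=1$. Put $h(z):=\sum_{\nu=0}^{\kappa}(\inf_{B_{1}}b_{\nu})|z|^{p_{\nu}}$. By \eqref{bb}, $K:=H-h$ is $2\omega_{\eps}$-small and $1/2\le h(1)\le1$. In particular $|z|^{p}\le1+2h(z)$. Let $w$ minimize $\int_{B_{1}}h(Dw)\dy$ in $u+W^{1,p}_{0}(B_{1})$, and set $g:=u-w$. By minimality and Lemma \ref{lieb},
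\begin{equation}\label{ww}
\int_{B_{1}}\big[h(Dw)+h(Dg)\big]\dy\le c,\qquad|Dw(y)|\le c(1-|y|)^{-n}.
\end{equation}

Let $N$ be a large integer. Among the annuli $\{2^{-i-1}<1-|y|<2^{-i}\}$, $1\le i\le N$, we choose one, called $A$, on which the integral of $H(\cdot,Du)+h(Dw)$ is at most $c/N$. Let $B':=B_{1-2^{-N-1}}$. If $\omega_{\eps}$ is small in terms of $N$, then by \eqref{ww}
\begin{equation}\label{NN}
\int_{A}\big[H(y,Du)+H(y,Dw)\big]\dy+\int_{B'}\big[K(y,Dw)+H(y,F)\big]\dy\le\frac cN.
\end{equation}
In particular $\int_{A}[|g|^{p}+|Dg|^{p}+K(y,Dg)]\dy\le c$. After a further reduction of $\omega_{\eps}$, Lemma \ref{cut} gives a cut-off function $\eta$ for $A$ with $|D\eta|\le2^{i+2}$ and $\int_{A}K(y,gD\eta)\dy\le1$. Since $g$ vanishes on $\partial B_{1}$, the Poincar\'e inequality in the boundary layer, applied to each power in $h$, gives $\int_{A}h(2^{i}g)\dy\le c\int_{B_{1}}h(Dg)\dy$. Hence $\varphi:=\eta g$ satisfies
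\begin{equation}\label{phi}
\int_{B_{1}}\big[H(y,gD\eta)+H(y,D\varphi)\big]\dy\le c,
\end{equation}
with $c$ independent of $N$.

We test the equations of $u$ and $w$ with $\varphi$ and subtract. This gives
\begin{align*}
I&:=\int_{B_{1}}\eta\,\langle\partial H(y,Du)-\partial H(y,Dw),Dg\rangle\dy\\
&=\int_{B'}\langle G(y,F)-\partial K(y,Dw),D\varphi\rangle\dy-\int_{A}\langle\partial H(y,Du)-\partial H(y,Dw),gD\eta\rangle\dy.
\end{align*}
By \eqref{young}, \eqref{NN} and \eqref{phi}, $I\le c\eps'+c_{\eps'}/N$ for every $\eps'\in(0,1)$. So $I$ is as small as we wish if $N$ is large. Since $\eta=1$ on $B_{1/2}$, \eqref{mono} shows that the same is true of $\int_{B_{1/2}}H(y,Dg)\dy$. Finally, by \eqref{ww}, on $B_{1/2}$ we have
$$
H(y,Du)\le2^{\bar p}H(y,Dw)+2^{\bar p}H(y,Dg)\le c_{1}+2^{\bar p}H(y,Dg).
$$
The lemma follows by choosing first $N$ and then $\omega_{\eps}$.
\end{proof}

\begin{proposition}\label{decay}
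Under the assumptions of Theorem \ref{t2}, $\Xi(x,r)\to0$ as $r\to0$, uniformly for $x$ in any compact set $Q\subset\Omega$.
\end{proposition}

\begin{proof}
By \eqref{theta} it suffices to show that $r^{\theta}\lambda(x,r)\to0$ uniformly on $Q$. Fix $\tau\in(0,1/2]$ with $c_{1}+1\le\tau^{-\theta p}$, and put $\eps:=\tau^{n}$. Let $\delta>0$ satisfy $\sum_{\nu}[a_{\nu}]\delta^{p_{\nu}-p}\le\omega_{\eps}$. By \eqref{theta} there is $r_{\delta}\le1$ such that $B_{r}(x)\Subset\Omega$ and $(H(\cdot,F))_{B_{r}(x)}\le\omega_{\eps}(\delta r^{-\theta})^{p}$ for $x\in Q$ and $r\le r_{\delta}$.

Suppose that $r^{\theta}\lambda(x,r)\le\delta$ for one such pair $(x,r)$. By \eqref{small}, Lemma \ref{comp} applies with $\lambda=\delta r^{-\theta}$ and gives
$$
\fint_{B_{\tau r}(x)}H(y,Du)\dy\le(c_{1}+1)H(x,\delta r^{-\theta})\le H\big(x,\delta(\tau r)^{-\theta}\big).
$$
That is, $(\tau r)^{\theta}\lambda(x,\tau r)\le\delta$. By induction this holds at all radii $\tau^{i}r$, and so $s^{\theta}\lambda(x,s)\le\tau^{-n/p}\delta$ for all $s\le r$.

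By Proposition \ref{good}, each $x\in Q$ has a radius $r\le r_{\delta}$ with $r^{\theta}\lambda(x,r)<\delta$. As $\lambda(\cdot,r)$ is continuous, the same radius works in a neighborhood of $x$. Finitely many such neighborhoods cover $Q$, and $\delta$ is arbitrarily small.
\end{proof}

\section{Reverse H\"older inequalities and Calder\'on--Zygmund estimates}\label{s5}
Both theorems rest on the following conditional estimate. Its proof is the exit time argument of \cite{AM,CM3}.

\begin{proposition}\label{cond}
Assume \eqref{B} and let $\gamma>1$. There are $\omega_{*}\in(0,1/2]$ and $c$, depending only on $\data,\Lambda,\gamma$, such that a local minimizer $u$ of $\mathcal{G}$ satisfies \eqref{cz} on every ball $B_{\rr}\Subset\Omega$ for which
\begin{equation}\label{sm}
\Xi(x,r)\le\omega_{*}\qquad\text{whenever }B_{r}(x)\subset B_{\rr}.
\end{equation}
\end{proposition}

\begin{proof}
For $\eps\in(0,1)$ to be chosen, put
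$$
\omega_{*}:=\omega_{\eps},\qquad U:=H(\cdot,Du),\qquad f:=\frac{2^{n}H(\cdot,F)}{\eps\omega_{\eps}},\qquad W:=U+f.
$$
Every ball $B\subset B_{\rr}$ satisfies
\begin{equation}\label{one}
\fint_{B/2}\big(U-c_{1}(U)_{B}\big)_{+}\dx\le\eps(W)_{B}.
\end{equation}
Indeed, if $(H(\cdot,F))_{B}<\omega_{\eps}(U)_{B}$, this is Lemma \ref{comp} with $E=(U)_{B}$. Otherwise the left-hand side is at most $2^{n}(U)_{B}\le\eps(f)_{B}$.

Let $\rr/2\le\tau_{1}<\tau_{2}\le\rr$ and $t>t_{0}:=(10\rr/(\tau_{2}-\tau_{1}))^{n}(W)_{B_{\rr}}$. If $x\in B_{\tau_{1}}$ and $(\tau_{2}-\tau_{1})/10\le r\le\tau_{2}-\tau_{1}$, then $(W)_{B_{r}(x)}<t$. Hence almost every $x\in B_{\tau_{1}}\cap\{U>t\}$ has a largest radius $r<(\tau_{2}-\tau_{1})/10$ with $(W)_{B_{r}(x)}=t$. Vitali's lemma gives disjoint balls $B^{i}$ such that the $5B^{i}$ cover almost all of $B_{\tau_{1}}\cap\{U>t\}$ and
$$
10B^{i}\subset B_{\tau_{2}},\qquad(W)_{B^{i}}=t,\qquad(W)_{10B^{i}}\le t.
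$$
In particular $t|B^{i}|\le2\int_{B^{i}}(W-t/2)_{+}\dx$. Summing \eqref{one} over the balls $10B^{i}$, we get
$$
\int_{B_{\tau_{1}}}(U-c_{1}t)_{+}\dx\le5^{n}\eps\sum_{i}t|B^{i}|\le c\eps\int_{B_{\tau_{2}}}\big[(U-t/4)_{+}+(f-t/4)_{+}\big]\dx.
$$
For $T>0$ let $Z(\tau):=\int_{0}^{T}t^{\gamma-2}\int_{B_{\tau}}(U-t)_{+}\dx\dd t$, which is bounded on $[\rr/2,\rr]$. We multiply the last display by $t^{\gamma-2}$ and integrate over $t_{0}<t<T/c_{1}$. For $t\le t_{0}$ we use $(U-c_{1}t)_{+}\le U$. The result is
$$
Z(\tau_{1})\le c\eps Z(\tau_{2})+c\,t_{0}^{\gamma-1}\int_{B_{\rr}}U\dx+c\int_{B_{\rr}}f^{\gamma}\dx,
$$
with $c\equiv c(\data,\gamma)$. Fix $\eps$ with $c\eps\le1/2$, apply Lemma \ref{iter} and let $T\to\infty$. This yields $\fint_{B_{\rr/2}}U^{\gamma}\dx\le c(W)_{B_{\rr}}^{\gamma}+c(f^{\gamma})_{B_{\rr}}$, and \eqref{cz} follows.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
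Let $\beta$ be as in Lemma \ref{lieb}, $\alpha:=\min_{\nu}\alpha_{\nu}$ and $\mu:=\alpha/(2\bar p)$. Fix $\gamma\equiv\gamma(\data)$ so large that \eqref{C} holds and
\begin{equation}\label{dd}
d:=p\gamma\ge\max\Big\{\frac{p(\bar p-1)}{p-1},\frac{4n\bar p(n+\beta)}{\beta\mu}\Big\}.
\end{equation}

\subsubsection*{Step 1: scaling}
By Proposition \ref{decay} with $F=0$, there is $r_{*}>0$ such that \eqref{sm} holds for $v$ on all balls $B_{\rr}(x_{0})\subset\Omega_{0}$ with $\rr\le r_{*}$. Fix one of them. We may assume $\lambda:=\lambda(x_{0},\rr)>0$ and rescale as in \eqref{scale}. By \eqref{bb} and Proposition \ref{cond},
$$
\fint_{B_{1}}H(y,Dv)\dy=1,\qquad\sum_{\nu=1}^{\kappa}[b_{\nu}]\le\frac12,\qquad\|Dv\|_{L^{d}(B_{1/2})}\le c.
$$
Here and below $c\equiv c(\data)$.

\subsubsection*{Step 2: freezing}
Let $B_{r}=B_{r}(y_{0})$ with $y_{0}\in B_{1/4}(0)$ and $r\le1/4$, and put $T:=r^{-n/d}$. Then $\fint_{B_{r}}(1+|Dv|)^{d}\dy\le cT^{d}$. Set $h(z):=\sum_{\nu=0}^{\kappa}(\sup_{B_{r}}b_{\nu})|z|^{p_{\nu}}$, so that $H\le h$ on $B_{r}$ and $1/2\le h(1)\le3/2$. Let $w$ minimize $\int_{B_{r}}h(Dw)\dy$ in $v+W^{1,p}_{0}(B_{r})$. Since $d\ge\bar p$,
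$$
\fint_{B_{r}}\big[|Dw|^{p}+h(Dw)+h(Dv)\big]\dy\le cT^{\bar p}.
$$
Thus $v-w$ is admissible in the equations of both $v$ and $w$. By H\"older's inequality and \eqref{dd},
\begin{align*}
\fint_{B_{r}}\langle\partial h(Dv)-\partial h(Dw),Dv-Dw\rangle\dy&=\fint_{B_{r}}\langle\partial h(Dv)-\partial H(y,Dv),Dv-Dw\rangle\dy\\
&\le cr^{\alpha}\fint_{B_{r}}(1+|Dv|)^{\bar p-1}|Dv-Dw|\dy\le cr^{\alpha}T^{2\bar p}.
\end{align*}
Now \eqref{mono} with $\eps=r^{\alpha/2}$ gives $\fint_{B_{r}}h(Dv-Dw)\dy\le cr^{\alpha/2}T^{2\bar p}$. Since $t\le r^{\mu}+2r^{\mu(1-\bar p)}h(t)$ for all $t\ge0$, it follows that $\fint_{B_{r}}|Dv-Dw|\dy\le cr^{\mu}T^{2\bar p}$.

\subsubsection*{Step 3: conclusion}
Take $s:=r^{1+\mu/(n+\beta)}$. By Step 2, Lemma \ref{lieb} and \eqref{dd},
$$
\fint_{B_{s}}|Dv-(Dv)_{B_{s}}|\dy\le cT^{2\bar p}\Big[\Big(\frac sr\Big)^{\beta}+\Big(\frac rs\Big)^{n}r^{\mu}\Big]\le cs^{\beta_{0}},\qquad\beta_{0}:=\frac{\beta\mu}{2(n+\beta+\mu)}.
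$$
Campanato's criterion gives $\|Dv\|_{C^{0,\beta_{0}}(B_{1/4}(0))}\le c$. Scaling back, we obtain $v\in C^{1,\beta_{0}}_{\loc}(\Omega)$ and \eqref{sup} with $B_{\rr/4}$ on the left. Applying this to the balls $B_{\rr/2}(x)$, $x\in B_{\rr/2}(x_{0})$, gives \eqref{sup}. \qed

\begin{remark}\label{r1}
The proof gives \eqref{sup} on every ball that satisfies \eqref{sm}. Assume \eqref{old}, let $B_{\rr}\Subset\Omega$ with $\rr\le1$, and put $M:=\|H(\cdot,Dv)\|_{L^{1+\delta}(B_{\rr})}$ for some $\delta>0$. For $B_{r}(x)\subset B_{\rr}$ we have $\lambda(x,r)^{p}\le cMr^{-n/(1+\delta)}$, so
$$
\Xi(x,r)\le c\sum_{\nu=1}^{\kappa}[a_{\nu}]\,M^{(p_{\nu}-p)/p}\,r^{\alpha_{\nu}\delta/(1+\delta)}.
$$
By covering, \eqref{sup} then holds on $B_{\rr}$ with $c$ depending only on $\data$, the $[a_{\nu}]$, $\delta$ and $M$. This contains both inequalities of \cite[Theorem 1]{DF}.
\end{remark}

\subsection{Proof of Theorem \ref{t2}}
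By Proposition \ref{decay} with $Q=\bar\Omega_{0}$, there is $r_{*}>0$ such that \eqref{sm} holds on all balls $B_{\rr}\subset\Omega_{0}$ with $\rr\le r_{*}$. Proposition \ref{cond} gives \eqref{cz} on these balls, and hence $H(\cdot,Du)\in L^{\gamma}_{\loc}(\Omega)$. \qed

\section{Counterexamples}\label{s6}
We now prove Theorem \ref{t3}. Let $(q,\alpha)=(p_{\nu},\alpha_{\nu})$ be a pair violating one of the conditions. We set all other coefficients equal to zero, so that $H=|z|^{p}+a(x)|z|^{q}$. We write $x=(x',x_{n})$ and denote balls in $\R^{m}$ by $B'$.

\subsection{Necessity of \texorpdfstring{\eqref{B}}{(B)}}
Let $(m-p)q>(m+\alpha)p$, so in particular $p<m$. As in the autonomous examples of \cite{Gia,Ma}, the minimizer will be unbounded along a line. Here the large values are carried from the boundary by thin tubes on which $a>0$. For $j\ge1$ put
$$
r_{j}:=8^{-j},\qquad y_{j}:=4r_{j}e_{1}\in\R^{m},\qquad M_{j}:=j^{-2/p}r_{j}^{1-m/p}.
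$$
The balls $B'_{2r_{j}}(y_{j})$ are disjoint. Define
$$
a(x):=\sum_{j}\big(r_{j}-|x'-y_{j}|\big)_{+}^{\alpha},\qquad u_{0}(x):=\sum_{j}M_{j}\min\Big\{1,\Big(2-\frac{|x'-y_{j}|}{r_{j}}\Big)_{+}\Big\}.
$$
Then $a\in C^{0,\alpha}$, being the $\alpha$-th power of a distance function, and $a|Du_{0}|=0$ almost everywhere. So $\mathcal{H}(u_{0},\Omega)\le c\sum_{j}M_{j}^{p}r_{j}^{m-p}<\infty$. Let $v$ minimize $\mathcal{H}$ in $u_{0}+W^{1,p}_{0}(\Omega)$, and put
$$
\phi_{j}(t):=\fint_{B'_{r_{j}/2}(y_{j})}v(x',t)\dx'.
$$
This function is absolutely continuous on $[-1,1]$, with $\phi_{j}(\pm1)=M_{j}$. On $B'_{r_{j}/2}(y_{j})\times(-1,1)$ we have $a\ge(r_{j}/2)^{\alpha}$. Therefore
\begin{equation}\label{tube}
\sup_{|t|\le1}|\phi_{j}(t)-M_{j}|^{q}\le c\,r_{j}^{-m-\alpha}\int_{\Omega}a|Dv|^{q}\dx\le c\,r_{j}^{-m-\alpha}.
\end{equation}
Since \eqref{B} fails, $M_{j}^{q}r_{j}^{m+\alpha}\to\infty$. Thus $\phi_{j}\ge M_{j}/2$ on $[-1,1]$ for large $j$, and $v$ is unbounded near every point of the axis $\{x'=0\}$.

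Suppose that $v\in W^{1,s}_{\loc}(\Omega)$ for some $s\in(p,m)$. For almost every $t$, the Sobolev embedding on the slice $\{x_{n}=t\}$ would give $\phi_{j}(t)\le c(t)r_{j}^{1-m/s}=o(M_{j})$. This is a contradiction, so $v\notin W^{1,s}_{\loc}(\Omega)$ for all $s>p$.

\begin{remark}\label{r2}
Suppose that equality holds in \eqref{B}, as for $p=2$, $q=3$, $\alpha=1$, $n=9$. Use a single tube of radius $r$, with $M=r^{1-m/p}$ and $a=L(r-|x'|)_{+}^{\alpha}$. Then \eqref{tube} becomes $|\phi-M|^{q}\le cM^{q}/L$. For a fixed large $L$ we get $\phi\ge M/2\to\infty$ as $r\to0$, while $\|a\|_{C^{0,\alpha}}$, $\|v\|_{W^{1,p}}$ and $\mathcal{H}(v,\Omega)$ stay bounded. So the radius $r_{*}$ in Theorem \ref{t1} cannot be controlled by these quantities.
\end{remark}

\subsection{Necessity of \texorpdfstring{\eqref{A}}{(A)}}
The constructions in this subsection follow \cite{BDS1,BDS2}. Put $s:=p\gamma$. In each of two cases we define $a\in C^{0,\alpha}$ and $u_{0}\in W^{1,p}(\Omega)$ with $a|Du_{0}|=0$. For $T>0$, the minimizer $v$ of $\mathcal{H}$ in $Tu_{0}+W^{1,p}_{0}(\Omega)$ then satisfies $\int_{\Omega}a|Dv|^{q}\dx\le cT^{p}$. We show that $v\in W^{1,s}_{\loc}(\Omega)$ forces $T\le cT^{p/q}$ with $c$ independent of $T$, which is false for large $T$.

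We use self-similar Cantor sets $\mathcal{C}\subset\R^{k}$ of dimension $D\in(0,k)$, and write $d:=\dist(\cdot,\mathcal{C})$. The natural probability measure $\mu$ on $\mathcal{C}$ gives mass at most $cr^{D}$ to balls of radius $r$, and $|\{d\le r\}|\le cr^{k-D}$ for bounded $r$. In particular $d^{-e}$ is locally integrable for $e<k-D$.

\subsubsection*{Case $p<n$}
Here $q>p+\alpha$. Choose $\mathcal{C}\subset[-1/4,1/4]^{m}$ with
$$
\max\{0,\,n-s,\,n+\alpha-q\}<D<n-p,
$$
and set $a:=(|x_{n}|-d(x'))_{+}^{\alpha}$ and $u_{0}:=\max\{-1,\min\{1,x_{n}/d(x')\}\}$. Approximating $d$ by $d+\eps$, we see that $u_{0}\in W^{1,p}(\Omega)$, with $\int_{\Omega}|Du_{0}|^{p}\dx\le c\int_{(-1,1)^{m}}d^{1-p}\dx'<\infty$. For $t\neq0$ let
$$
\phi(t):=\int_{\mathcal{C}}\fint_{B'_{|t|/2}(y)}v(x',t)\dx'\dd\mu(y).
$$
Then $\phi(\pm1)=\pm T$ and $|\phi'(t)|\le c|t|^{D-m}\int_{\{d<|t|/2\}}|Dv(x',t)|\dx'$. On the last domain of integration $a\ge(|t|/2)^{\alpha}$. By H\"older's inequality,
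$$
\int_{-1}^{1}|\phi'|\dd t\le cT^{p/q}\Big(\int_{0}^{1}t^{-\frac{m-D+\alpha}{q-1}}\dd t\Big)^{1-1/q}\le cT^{p/q}.
$$
If $v\in W^{1,s}_{\loc}(\Omega)$, then as $t\downarrow0$
$$
|\phi(t)-\phi(-t)|\le ct^{D-m}\int_{\{d(x')<t/2,\,|x_{n}|<t\}}|Dv|\dx=O\big(t^{1-(n-D)/s}\big)\to0.
$$
Hence $2T\le cT^{p/q}$.

\subsubsection*{Case $p\ge n$}
Here $(m+\alpha)/(q-1)<m/(p-1)\le1$. Choose $\mathcal{C}\subset\R$ with endpoints $\pm1/2$ and
$$
\max\Big\{\frac{m+\alpha}{q-1},\frac{m}{s-1}\Big\}<1-D<\frac{m}{p-1}.
$$
Set $a:=(d(x_{n})-|x'|)_{+}^{\alpha}$ and $u_{0}(x):=\frac12\int_{-1}^{1}\mu\big((-\infty,x_{n}+\tau|x'|)\big)\dd\tau$. The function $u_{0}$ is locally Lipschitz off the axis, with $|Du_{0}|\le c|x'|^{D-1}\mathbf{1}_{\{d(x_{n})\le|x'|\}}$. It belongs to $W^{1,p}(\Omega)$ because $(1-D)(p-1)<m$. Let
$$
\phi(t):=\fint_{B'_{1/2}}v(d(t)\xi,t)\dd\xi.
$$
Then $\phi(1)-\phi(-1)=T$, and $|\phi'(t)|\le2\fint_{B'_{d(t)/2}}|Dv(x',t)|\dx'$ off $\mathcal{C}$. As before,
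$$
\int_{(-1,1)\setminus\mathcal{C}}|\phi'|\dd t\le cT^{p/q}\Big(\int_{-1}^{1}d^{-\frac{m+\alpha}{q-1}}\dd t\Big)^{1-1/q}\le cT^{p/q}.
$$
Suppose that $v\in W^{1,s}_{\loc}(\Omega)$. As $s>n$, the function $\phi$ is continuous and equals $v(0,\cdot)$ on $\mathcal{C}$. The $j$-th generation of $\mathcal{C}$ consists of $2^{j}=l^{-D}$ intervals of length $l$. Apply Morrey's inequality in the disjoint balls having these intervals as diameters. The increments of $\phi$ over the intervals then add up to
$$
O\big(l^{1-n/s-D(1-1/s)}\big)=O\big(l^{((1-D)(s-1)-m)/s}\big),
$$
which tends to zero as $j\to\infty$. Hence $T\le cT^{p/q}$. This completes the proof of Theorem \ref{t3}(i).

\subsection{Necessity of \texorpdfstring{\eqref{C}}{(C)}}
Let $n(q-p)/(p\gamma)>\alpha$.

\subsubsection*{Step 1: building blocks}
Fix $u_{0}\in C^{\infty}_{c}(B_{1})$ with $u_{0}(y)=y_{1}$ on $B_{1/2}$, and $0\le\chi\in C^{\infty}_{c}(B_{1/2})$ with $\chi=1$ near the origin. Let $S_{j}\colon\R\to[0,1]$ be smooth and nondecreasing, and put $A_{j}(y):=\chi(y)S_{j}'(y_{2})$. Since $\gamma>1$, we can let $S_{j}$ rise so steeply near $0$ that
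$$
\int_{B_{1}}A_{j}^{\gamma}\dy\ge2^{j},\qquad\text{while}\qquad\int_{B_{1}}A_{j}\dy\le c.
$$
With $\zeta_{j}(y):=\chi(y)S_{j}(y_{2})$, the field $Y_{j}:=(\partial_{2}\zeta_{j},-\partial_{1}\zeta_{j},0,\dots,0)$ is smooth, compactly supported and divergence free. Moreover $|Y_{j}-A_{j}e_{1}|\le|D\chi|$. Let $H_{j}:=|z|^{p}+A_{j}(y)|z|^{q}$. Then
$$
g_{j}:=\partial H_{j}(\cdot,Du_{0})-qY_{j}=p|Du_{0}|^{p-2}Du_{0}+q(A_{j}e_{1}-Y_{j})
$$
is supported in $B_{1}$ and bounded independently of $j$.

\subsubsection*{Step 2: gluing}
Take disjoint balls $B_{r_{j}}(x_{j})\subset B_{1/2}$ and define $\lambda_{j}$ by $\lambda_{j}^{p\gamma}r_{j}^{n}=2^{-j}$. Since \eqref{C} fails, we can shrink each $r_{j}$ until $\lambda_{j}\ge1$ and $\lambda_{j}^{p-q}r_{j}^{-\alpha}\|A_{j}\|_{C^{1}}\le2^{-j}$. On $B_{r_{j}}(x_{j})$, with $y=(x-x_{j})/r_{j}$, put
$$
u(x):=\lambda_{j}r_{j}u_{0}(y),\qquad a(x):=\lambda_{j}^{p-q}A_{j}(y),\qquad g(x):=\lambda_{j}^{p-1}g_{j}(y),
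$$
and let these functions vanish elsewhere. Then $a\in C^{0,\alpha}(\Omega)$, $u\in W^{1,p}_{0}(\Omega)$, and
$$
\mathcal{H}(u,\Omega)\le c\sum_{j}\lambda_{j}^{p}r_{j}^{n}<\infty,\qquad\int_{B_{1/2}}H(x,Du)^{\gamma}\dx\ge\sum_{j}2^{-j}\int_{B_{1}}A_{j}^{\gamma}\dy=\infty.
$$
Define $F$ by $\partial H(x,F)=g$. Then $|F|^{p-1}\le|g|$ and $H(x,F)\le|F||g|\le|g|^{p/(p-1)}$. Hence
$$
\int_{\Omega}H(x,F)^{\gamma}\dx\le c\sum_{j}\lambda_{j}^{p\gamma}r_{j}^{n}<\infty.
$$
Finally, $\partial H(\cdot,Du)-\partial H(\cdot,F)$ equals $q\lambda_{j}^{p-1}Y_{j}(y)$ on the $j$-th ball and vanishes elsewhere. Its product with the gradient of a test function is integrable by \eqref{young}, and has zero integral over each ball. So \eqref{el} holds with $G=\partial H$, and $u$ is a local minimizer of $\mathcal{G}$. This proves Theorem \ref{t3}(ii). \qed

\end{document}
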